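# A short proof of the mass formulas of Bhargava and Kedlaya

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kedlaya proved that the conductor-weighted count of homomorphisms from a local Galois group to the Weyl group $W(B_n)$ is a polynomial in $1/q$ independent of the local field. This extends Bhargava's formula for $S_n$. We prove both formulas together, in every characteristic, by two double counts. The first uses Hensel's lemma. The second is an induction in which all the terms of the recursion are equal. No earlier mass formula is assumed. A supplement treats $D_n$ and $G_2$ by the same method, without a computer.

## 1. Introduction

Let $K$ be a complete discretely valued field, of any characteristic, with residue field $\mathbb F_q$. Put $G_K=\operatorname{Gal}(K^{\rm sep}/K)$. For a finite group $\Gamma\subset \mathrm{GL}_n(\mathbb C)$, Kedlaya [Ke] defines
$$M(K,\Gamma)=\frac1{|\Gamma|}\sum_{\rho:G_K\to\Gamma}q^{-c(\rho)},$$
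where $\rho$ runs over continuous homomorphisms and $c$ is the Artin conductor. He calls $\Gamma$ *uniform* for a class of local fields if, on that class, $M(K,\Gamma)$ is given by a single polynomial in $\mathbb Z[q^{-1}]$.

Let $A$ be either $\{1\}$ or $\{\pm1\}$, and put $a=|A|$. Let $W_n$ be the group of $n\times n$ monomial matrices with nonzero entries in $A$. Thus $W_n$ is $S_n$ or $W(B_n)$, and $|W_n|=a^nn!$.

A *part* is a pair of integers $(e,\varepsilon)$ with $e\ge1$ and $0\le\varepsilon<a$. A *type of size $n$* is a multiset $\lambda$ of parts with $\sum e=n$. So a type is a partition when $a=1$, and a pair of partitions when $a=2$. Put
$$r(\lambda)=\sum_{(e,\varepsilon)\in\lambda}(e-1+\varepsilon).$$

**Theorem 1** (Bhargava for $S_n$; Kedlaya for $W(B_n)$). *For every local field $K$ and every $n\geq 0$,*
$$M(K,W_n)=\sum_{\lambda\text{ of size }n}q^{-r(\lambda)}.$$
*In particular, $S_n$ and $W(B_n)$ are uniform for all local fields.*

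Let $P(n)$ count the partitions of $n$, and $P(n,i)$ those with exactly $i$ parts. Since $n-r(\lambda)$ is the number of parts with $\varepsilon=0$, the theorem says that
$$M(K,S_n)=\sum_{i=0}^nP(n,i)\,q^{i-n},\qquad M(K,W(B_n))=\sum_{0\le i\le j\le n}P(j,i)P(n-j)\,q^{i-n}.$$
The second formula is Kedlaya's main theorem in its explicit form [Ke, Theorem 8.5 and Remark 8.6]. The first is Bhargava's formula [Bh], which is [Ke, Theorem 1.1]. Indeed, an étale algebra $E$ of degree $n$ corresponds to $n!/|\operatorname{Aut}E|$ homomorphisms to $S_n$, whose conductor is the discriminant exponent of $E$.

### Previous proofs

Serre [S1] proved the mass formula for totally ramified extensions by $p$-adic integration, and Krasner [Kr] gave another proof. Bhargava deduced the $S_n$ formula from it. I know of three proofs for $B_n$.

- Kedlaya [Ke] assumes Serre's formula. He translates homomorphisms into étale algebras and towers, matches their automorphism groups, and corrects for overcounting twice. He then applies the Exponential Formula and expands an infinite product.
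- Wood [Wo] proves a general theorem on wreath products. Her proof assumes Bhargava's formula for each splitting type, which rests on Serre's formula.
- Wood and Yasuda [WY, Ya] use the wild McKay correspondence and Hilbert schemes. This proof excludes residue characteristic $2$.

### What is new

The contribution is the proof in Section 2. It counts only homomorphisms and subfields of $K^{\rm sep}$, so no automorphism groups or overcounting corrections arise. It uses no generating functions and no change-of-variables formula, and it includes a proof of Serre's formula.

The main point is the choice of induction hypothesis: *the homomorphisms of type $\lambda$ have mass exactly $q^{-r(\lambda)}$*. The type records the orbits of inertia and forgets how Frobenius permutes them, so it is coarser than the splitting types of [Bh, Wo]. With this choice the inductive step is a sum of equal terms.

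The two counting devices are classical. Lemma 2 follows Serre and Krasner in counting Eisenstein polynomials, arranged as an expected number of roots in the manner of Evans [Ev] and Caruso [Ca]. Marking a point to relate actions to subgroups goes back to M. Hall [Ha]; see Müller [Mü] for wreath products.

Section 3 is not needed for Theorem 1. It recovers the uniformity and non-uniformity statements of [Ke] for $D_n$ and $G_2$. It also gives a formula for $D_n$ in characteristic $2$, which appears to be new.

## 2. Proof of Theorem 1

An *extension* always means a finite extension inside $K^{\rm sep}$. We write $\mathcal O_L$, $\mathfrak m_L$ and $v_L$ for the integers, maximal ideal and normalized valuation of $L$, and $d(L/K)$ for the discriminant exponent. We use three textbook facts.

**(E)** A root of a separable Eisenstein polynomial is a uniformizer of the extension it generates, and that extension is totally ramified. Conversely, let $\theta$ be a uniformizer of a totally ramified extension $L/K$. Then its minimal polynomial $F_\theta$ is Eisenstein, $\mathcal O_L=\mathcal O_K[\theta]$, and $v_L(F_\theta'(\theta))=d(L/K)$ [S2, I §6, III §6].

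**(H)** Hensel's lemma. Let $F\in\mathcal O_L[T]$ and $\theta\in\mathcal O_L$ satisfy $v_L(F'(\theta))=d$ and $v_L(F(\theta))\ge N>2d$. Then $F$ has exactly one root in $\theta+\mathfrak m_L^{N-d}$.

**(C)** The conductor is additive. If $L/K$ has residue degree $f$ and $\chi$ is a one-dimensional character of $G_L$, then $c(\operatorname{Ind}\chi)=d(L/K)+f\,c(\chi)$ [S2, VI §2]. In particular, the conductor of a quadratic character is the discriminant exponent of the quadratic extension it defines.

### First count: roots of a random polynomial

**Lemma 2** (Serre's formula). *As $L$ runs over the totally ramified extensions of $K$ of degree $e$,*
$$\sum_L q^{-d(L/K)}=e\,q^{1-e}.$$

*Proof.* Let $F=T^e+b_{e-1}T^{e-1}+\dots+b_0$, with the $b_i$ independent and uniformly distributed in $\mathfrak m_K$. Let $n_L(F)$ be the number of roots of $F$ that are uniformizers of $L$.

Fix $L$, put $d=d(L/K)$, and choose a multiple $N$ of $e$ with $N\ge2d+2$. Give $\mathcal O_L$ Haar measure $1$. We measure in two ways the set
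$$S=\{(F,\theta):\ \theta\text{ is a uniformizer of }L,\ \ v_L(F(\theta))\ge N\}.$$

*Fix $\theta$.* The elements $1,\theta,\dots,\theta^{e-1}$ form a basis of $\mathcal O_L$, and $F(\theta)=(F-F_\theta)(\theta)$. So $(F,\theta)\in S$ if and only if $F\equiv F_\theta \pmod{\mathfrak m_K^{N/e}}$. This has probability $q^{e-N}$. The uniformizers have measure $(1-q^{-1})q^{-1}$, so $S$ has measure $(1-q^{-1})q^{e-1-N}$.

*Fix $F$.* If $(F,\theta)\in S$, the congruence above gives $v_L(F'(\theta))=d$. By (H), $\theta$ lies in $\alpha+\mathfrak m_L^{N-d}$ for exactly one root $\alpha\in L$, and $\alpha$ is a uniformizer. Conversely, if a uniformizer $\alpha$ is a root, then $F=F_\alpha$, and Taylor's formula gives $(F,\theta)\in S$ for all $\theta\in\alpha+\mathfrak m_L^{N-d}$. So the fibre over $F$ consists of $n_L(F)$ disjoint balls, each of measure $q^{d-N}$.

Comparing the two answers gives
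$$\mathbb E\,n_L=(1-q^{-1})\,q^{e-1-d(L/K)}.\tag{1}$$

By (E), $\sum_Ln_L(F)$ equals $e$ if $F$ is separable and Eisenstein, and $0$ otherwise. The first case has probability $1-q^{-1}$, because an irreducible $F$ is separable unless $F'=0$, an event of probability zero. The expectations (1) are positive with bounded finite sums, so there are only countably many $L$. Summing (1) over them proves the lemma. ∎

A *block* is a pair $(L,\chi)$ consisting of an extension $L/K$ and a character $\chi:G_L\to A$. Its *shape* is $(e,f,\varepsilon)$, where $e$ and $f$ are the ramification index and residue degree of $L/K$, and $\varepsilon$ is $0$ if $\chi$ is unramified and $1$ otherwise. For $0\le\varepsilon<a$ we have
$$\sum_{(L,\chi)\text{ of shape }(e,f,\varepsilon)}q^{-c(\operatorname{Ind}\chi)}=ae\,q^{-f(e-1+\varepsilon)}.\tag{2}$$

To see this, first fix $L$. There are $a$ unramified characters $\chi$, each of conductor $0$. If $a=2$, the ramified characters correspond to the ramified quadratic extensions of $L$, to which Lemma 2 applies. In both cases $\sum_\chi q^{-fc(\chi)}=a\,q^{-f\varepsilon}$.

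Next, let $K_f/K$ be the unramified extension of degree $f$. The fields $L$ are exactly the totally ramified extensions of $K_f$ of degree $e$, and $d(L/K)=f\,d(L/K_f)$. So Lemma 2 gives $\sum_Lq^{-d(L/K)}=e\,q^{-f(e-1)}$. Now (2) follows from (C).

### Second count: homomorphisms with a marked vector

Let $X\subset\mathbb C^n$ consist of the $an$ multiples of the standard basis vectors by elements of $A$. A homomorphism $\rho:G_K\to W_n$ and a vector $\xi\in X$ determine a block $(L,\chi)$: the stabilizer of the line $\mathbb C\xi$ is $G_L$, and it acts on that line by $\chi$.

The shape $(e,f,\varepsilon)$ of this block depends only on the orbit of the line, and that orbit consists of $ef$ lines. Let each orbit of coordinate lines contribute $f$ copies of the part $(e,\varepsilon)$. The resulting type of size $n$ is the *type of $\rho$*.

**Lemma 3.** *Fix a block $(L,\chi)$ with $m=[L:K]\le n$. The pairs $(\rho,\xi)$ with this block map onto the homomorphisms $\rho':G_K\to W_{n-m}$, with all fibres of size $|W_n|/|W_{n-m}|$, in such a way that $\rho$ is $W_n$-conjugate to $\operatorname{Ind}\chi\oplus\rho'$.*

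*Proof.* Choose representatives $g_1=1,g_2,\dots,g_m$ for $G_K/G_L$. A pair $(\rho,\xi)$ gives vectors $\xi_i=\rho(g_i)\xi\in X$ on distinct lines, and an action $\rho'$ on the other $n-m$ coordinates.

Conversely, any such vectors and any $\rho'$ come from exactly one pair. We must take $\xi=\xi_1$, and $\rho(g)\xi_i=\chi(h)\xi_j$ whenever $gg_i=g_jh$ with $h\in G_L$. This rule defines the representation $\operatorname{Ind}\chi$. The vectors can be chosen in $a^mn!/(n-m)!=|W_n|/|W_{n-m}|$ ways. ∎

*Proof of Theorem 1.* For a type $\lambda$ of size $n$, put
$$\mu(\lambda)=\frac1{|W_n|}\sum_{\rho\text{ of type }\lambda}q^{-c(\rho)}.$$
We show by induction on $n$ that $\mu(\lambda)=q^{-r(\lambda)}$. All terms are nonnegative, so the sums may be rearranged freely. The case $n=0$ is trivial.

Choose a part $(e,\varepsilon)$ of $\lambda$, say of multiplicity $k\geq1$. Let $\lambda_f$ be $\lambda$ with $f$ copies of this part removed. Sum $q^{-c(\rho)}/|W_n|$ over the pairs $(\rho,\xi)$ such that $\rho$ has type $\lambda$ and the block has shape $(e,f,\varepsilon)$ for some $f$.

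Each $\rho$ of type $\lambda$ has $aek$ such vectors $\xi$. On the other hand, for a fixed block of shape $(e,f,\varepsilon)$ in Lemma 3, $\rho$ has type $\lambda$ exactly when $\rho'$ has type $\lambda_f$. Therefore
$$aek\,\mu(\lambda)=\sum_{f=1}^k\ \sum_{(L,\chi)\text{ of shape }(e,f,\varepsilon)}q^{-c(\operatorname{Ind}\chi)}\,\mu(\lambda_f).$$
By (2) and induction, each of the $k$ inner sums equals
$$ae\,q^{-f(e-1+\varepsilon)}\,q^{-r(\lambda_f)}=ae\,q^{-r(\lambda)}.$$
Hence $\mu(\lambda)=q^{-r(\lambda)}$. Summing over $\lambda$ proves the theorem. ∎

## 3. Supplement: the groups $W(D_n)$ and $W(G_2)$

Gulotta proved that $W(D_n)$ is uniform in odd residue characteristic [Ke, Theorem A.7]. By a machine calculation with the 1823 octic extensions of $\mathbb Q_2$, he showed that $W(D_4)$ is not uniform for all local fields [Ke, Proposition A.8]. The case $n\ge5$ was left open there.

Put $z=1/q$ and
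$$B=\prod_{e\ge1}\frac1{(1-z^{e-1}x^e)(1-z^ex^e)},\qquad C=\prod_{e\text{ even}}\frac1{1-z^{e-1}x^e}.$$

**Theorem 4.** *Let $n\ge1$, and suppose that $q$ is odd or that $\operatorname{char}K=2$. Then $M(K,W(D_n))$ is the coefficient of $x^n$ in $C+B\Theta$, where*
$$\Theta=\sum_{j\ge0}(-1)^j(zx)^{j^2}\quad(q\text{ odd}),$$
$$\Theta=\sum_{j\in\mathbb Z}(-1)^j\,\frac{(1-z)\,z^{j(3j+1)/2}}{1-z^{j^2+1}}\,x^{j^2}\quad(\operatorname{char}K=2).$$
*Hence $W(D_n)$ is uniform in odd residue characteristic. For every $n\ge4$ and every odd prime $p$, it is not uniform for the local fields of residue characteristic in $\{2,p\}$.*

For odd $q$, the series printed in the appendix of [Ke] is half of ours, which corresponds to dividing by $|W(B_n)|$ instead of $|W(D_n)|$.

We use local class field theory. It identifies the characters $G_L\to\{\pm1\}$ with the characters of the compact group $L^\times/L^{\times2}$. The conductor of $\chi$ is the least $j$ such that $\chi$ is trivial on $U^j$, where $U^0=\mathcal O_L^\times$ and $U^j=1+\mathfrak m_L^j$. The transfer corresponds to the inclusion $K^\times\subset L^\times$.

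We also use Jacobi's triple product identity [HW, §19.8]:
$$\prod_{e\text{ even}}(1-u^e)\prod_{e\text{ odd}}(1-\zeta u^e)(1-\zeta^{-1}u^e)=\sum_{j\in\mathbb Z}(-\zeta)^ju^{j^2}.\tag{3}$$
For $\zeta=1$, the left side equals $\prod_{e\geq1}(1-u^e)/(1+u^e)$.

*Proof.* Take $a=2$. Let $\delta:W_n\to\{\pm1\}$ be the product of the nonzero entries, so that $W(D_n)=\ker\delta$. For $t\in K^\times$ put
$$\beta_n(t)=\frac1{|W_n|}\sum_{\rho:G_K\to W_n}(\delta\circ\rho)(t)\,q^{-c(\rho)},\qquad B_t=\sum_{n\geq0}\beta_n(t)x^n.$$
The sums over $\rho$ converge absolutely by Theorem 1. By orthogonality, $M(K,W(D_n))$ is twice the mean of $\beta_n(t)$ over $K^\times/K^{\times2}$. It therefore suffices to show that $B_t=C$ for each uniformizer $t$, and that the mean of $B_t$ over the units is $B\Theta$.

By the definition of the transfer, $(\delta\circ\operatorname{Ind}\chi)(t)=\chi(t)$. Counting all pairs $(\rho,\xi)$ with Lemma 3 gives
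$$2n\,\beta_n(t)=\sum_{(L,\chi),\ [L:K]\le n}\chi(t)\,q^{-c(\operatorname{Ind}\chi)}\beta_{n-[L:K]}(t).$$
By (C) and (1), this is equivalent to
$$\log B_t=\sum_{e,f\geq1}\frac{(z^{e-1}x^e)^f}{f}\,\mathbb E\,s_L(t),\qquad s_L(t)=\frac12\sum_{\chi:G_L\to\{\pm1\}}\chi(t)\,y^{c(\chi)}.\tag{4}$$
Here $y=z^f$ and $L=K_f(\theta)$, where $\theta$ is a random root of a random Eisenstein polynomial $F=T^e+\sum b_iT^i$ over $K_f$. If $v_L(t)$ is odd, twisting by the unramified quadratic character shows that $s_L(t)=0$.

*Suppose $q$ is odd.* If $v_L(t)$ is even, then $s_L(t)$ is $1+y$ when $t$ is a square in $L$, and $1-y$ otherwise.

Let $t$ be a uniformizer and $e$ be even. Then $t/\theta^e\equiv-t/b_0\pmod{\mathfrak m_L}$, which is a square with probability $1/2$. So $\mathbb E s_L(t)=1$, and (4) gives $B_t=C$.

A square unit gives $B_t=B$. A nonsquare unit gives $s_L(t)=1+(-z)^f$, so
$$B_t=B\prod_{e\geq1}\frac{1-(zx)^e}{1+(zx)^e}.$$
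By (3), the mean of these two series is $B\Theta$.

*Suppose $K=\mathbb F_q((\pi))$ with $q$ even.* The squares in $L=\mathbb F_{q^f}((\theta))$ are the series in $\theta^2$. It follows that:

- $L^{\times2}U^{2j}=L^{\times2}U^{2j+1}$, so all quadratic conductors are even;
- this subgroup has index $2y^{-j}$ in $L^\times$;
- it consists of the $t$ with $v_L(t^{-1}dt/d\theta)\ge2j$.

Write $y^{c(\chi)}=\sum_{2j\ge c(\chi)}(1-y^2)y^{2j}$. If $v_L(t^{-1}dt/d\theta)=2k$, orthogonality gives
$$s_L(t)=\sum_{j=0}^k(1-y^2)y^j=(1+y)(1-y^{k+1}).$$

By the chain rule, $2k=ew+d$, where $w=v_K(t^{-1}dt/d\pi)$ and $d=v_L(d\pi/d\theta)=v_L(F'(\theta))$. For odd $e$ we have $d=e-1$. For even $e$,
$$F'(\theta)=b_1+b_3\theta^2+\dots+b_{e-1}\theta^{e-2},$$
and $d\ge e+2j$ means that $j$ specified $\pi$-adic digits of the $b_i$ vanish. So $d=e+2j$ with probability $(1-y)y^j$. Consequently, when $v_L(t)$ is even,
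$$\mathbb E s_L(t)=\begin{cases}(1+y)\bigl(1-y^{(e(w+1)+1)/2}\bigr),&e\text{ odd},\\ 1+y-y^{e(w+1)/2+1},&e\text{ even}.\end{cases}$$

A uniformizer $t$ has $w=-1$, so $\mathbb E s_L(t)=1$ for even $e$, and again $B_t=C$. A random unit has $w=2i$ with probability $(1-z)z^i$. For such a unit, (4) shows that $B_t/B$ is the left side of (3) with $u=z^{i+3/2}x$ and $\zeta=z^{1/2}$. Averaging the right side of (3) over $i$ gives $\Theta$.

Finally, the two versions of $\Theta$ differ by $z^4x^4$ modulo $z^5$, and $B\equiv(1-x)^{-1}$ modulo $z$. So for $n\ge4$ the two masses are distinct rational functions of $z$. No polynomial can agree with each of them at infinitely many points. ∎

**Proposition 5** ([Ke, Propositions 9.2 and 9.3]). *The group $W(G_2)$ is uniform in odd residue characteristic, but not in residue characteristic $2$.*

*Proof.* We have $W(G_2)=S_3\times\{\pm1\}$. So $\rho=\sigma\otimes\tau$, where $\sigma:G_K\to S_3$ acts on the plane and $\tau:G_K\to\{\pm1\}$. Put $\nu=\frac12\sum_\tau z^{2c(\tau)}$. By Section 2, the $\sigma$ whose types are the partitions $1+1+1$, $2+1$ and $3$ have masses $1$, $z$ and $z^2$.

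In the first type $\sigma$ is unramified, and the contribution to $M(K,W(G_2))$ is $\nu$. In the second type $\sigma\cong1\oplus\chi$ with $\chi$ ramified quadratic, and each $\chi$ occurs three times. The contribution is
$$\frac14\sum_{\tau}\ \sum_{\chi\text{ ramified}}z^{c(\tau)+c(\tau\chi)}=(1+z)^2-\nu.$$

In the third type some element $g$ of inertia maps to a $3$-cycle, and $\rho(g^2)$ fixes no nonzero vector. So $c(\rho)$ is $2$ plus the Swan conductor of $\rho$.

If $q$ is odd, the four characters $\tau$ are tame, so $c(\rho)=c(\sigma)$. The contribution is $2z^2$, and the total mass is $1+2z+3z^2$.

If $q$ is even, then $\sigma$ is tame, because $A_3$ and $S_3$ have no nontrivial normal $2$-subgroup. So $c(\sigma)=2$, while $c(\rho)$ is $2$ for unramified $\tau$ and $2c(\tau)$ otherwise. The contribution is $z^2+\nu-1$. For $K=\mathbb F_q((\pi))$, the count of quadratic characters above gives
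$$\nu-1=\sum_{j\ge1}(q^j-q^{j-1})z^{4j}=\frac{z^3}{1+z+z^2}.$$
The total mass is then $1+2z+2z^2+z^3/(1+z+z^2)$, which is not a polynomial. ∎

## References

[Bh] M. Bhargava, Mass formulae for extensions of local fields, and conjectures on the density of number field discriminants, *Int. Math. Res. Not.* (2007), rnm052.

[Ca] X. Caruso, Where are the zeroes of a random $p$-adic polynomial?, arXiv:2110.03942.

[Ev] S. N. Evans, The expected number of zeros of a random system of $p$-adic polynomials, *Electron. Commun. Probab.* 11 (2006), 278–290.

[Ha] M. Hall, Subgroups of finite index in free groups, *Canad. J. Math.* 1 (1949), 187–190.

[HW] G. H. Hardy and E. M. Wright, *An Introduction to the Theory of Numbers*, 5th ed., Oxford University Press, 1979.

[Ke] K. S. Kedlaya, Mass formulas for local Galois representations (with an appendix by D. Gulotta), *Int. Math. Res. Not.* (2007); arXiv:math/0511135.

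[Kr] M. Krasner, Remarques au sujet d'une note de J.-P. Serre, *C. R. Acad. Sci. Paris Sér. A* 288 (1979), 863–865.

[Mü] T. Müller, Enumerating representations in finite wreath products, *Adv. Math.* 153 (2000), 118–154.

[S1] J.-P. Serre, Une « formule de masse » pour les extensions totalement ramifiées de degré donné d'un corps local, *C. R. Acad. Sci. Paris Sér. A* 286 (1978), 1031–1036.

[S2] J.-P. Serre, *Local Fields*, Graduate Texts in Mathematics 67, Springer, 1979.

[Wo] M. M. Wood, Mass formulas for local Galois representations to wreath products and cross products, *Algebra Number Theory* 2 (2008), 391–405.

[WY] M. M. Wood and T. Yasuda, Mass formulas for local Galois representations and quotient singularities II: dualities and resolution of singularities, arXiv:1505.07577.

[Ya] T. Yasuda, The wild McKay correspondence and $p$-adic measures, *J. Eur. Math. Soc.* 19 (2017), 3709–3734.
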